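\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\begin{center}
{\bf BOUNDS ON MULTIFRACTAL EXPONENTS AND LOCALIZATION LENGTHS\\
FROM THE TYPICAL CONDUCTANCE AT CRITICALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The typical multifractal exponent $\alpha_0$ and the finite size scaling
amplitude $\Lambda_c$ are usually linked by Janssen's conjecture
$\alpha_0-2=1/(\pi\Lambda_c)$, which is confined to 2-d and rests on
conformal invariance. For networks with random phases we prove inequalities
that tie both quantities to the conductance of finite samples, in any
dimension and without conformal invariance. They follow from a sharp
extension of the composition law of Anderson, Thouless, Abrahams and Fisher
to any number of channels: the phase average of $\ln(1-|\det r|^2)$ is
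subadditive. We obtain an exact variational formula for the localization
length of a bar. We also show that $\alpha_0>d$ at every scale invariant point
without a perfectly transmitting channel. In 2-d, conformal invariance of the
conductance yields one half of Janssen's relation. Ohm's law with a critical
conductivity $\sigma<\pi/4$, a range containing the accepted quantum Hall
values, already forces $\alpha_0>2$ and $\Lambda_c<\infty$. The other half of
the relation is not proved.
\end{abstract}

\section{Introduction}

Disorder can drive independent electrons through a localization-delocalization
(LD) transition.$^{1,2}$ Two numbers are commonly used to describe the critical
point. One is the amplitude $\Lambda_c$, the ratio of the localization length
of a long bar to its width.$^{3}$ The other is the exponent $\alpha_0$, which
gives the decay $R^{-(\alpha_0-d)}$ of the typical local density of states
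with the system size $R$.

Janssen$^{4}$ proposed the typical conductance as the scaling variable of the
transition, and the typical density of states as its order parameter, with
exponent $\beta_{\rm typ}=\nu(\alpha_0-d)$. By mapping the plane onto a
cylinder he arrived at the conjecture
\begin{equation}\label{jan}
 \alpha_0-2=\frac{1}{\pi\Lambda_c}\qquad(d=2).
\end{equation}
Obuse et al.$^{5}$ rederived it by treating powers of the density of states as
primary fields, and extended it to boundaries and to other symmetry classes.
It has since been extended to all Lyapunov exponents, and it agrees well with
simulations.$^{6}$ Its basis is nevertheless disputed. Conformal invariance at
LD transitions has been both questioned$^{7}$ and defended.$^{8}$

These derivations leave two further points open. First, conformal invariance
concerns samples of fixed shape, whereas $\Lambda_c$ refers to an infinitely
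long bar and $\alpha_0$ to a microscopic point. Limits must therefore be
interchanged. Second, nothing in them shows that $\alpha_0>d$ or
$\Lambda_c<\infty$. Multifractality is an input.

For a single channel the corresponding questions were settled by Anderson,
Thouless, Abrahams and Fisher:$^{9}$ the phase average of $\ln g$ is additive
for scatterers in series. The established many-channel theories assume that the
channels are mixed isotropically,$^{10}$ which fails in a wide critical sample.
Rigorous proofs that the Lyapunov exponents of networks are positive give no
uniform control in the width.$^{11}$ Fractional moment estimates$^{12}$ lose a
constant at each junction, and so require a small conductance.

In this article we show that the law of Ref.~9 survives for any number of
channels as an inequality in which nothing is lost. Only one random phase is
needed. We have not found this inequality in the literature. It controls one
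direction of each interchange of limits, and it turns multifractality into a
consequence of the critical conductance distribution.

Sec.~2 fixes the model and the observables. The composition law is proved in
Sec.~3. In Sec.~4 it is used to bound $\Lambda_c$, $\alpha_0$, the moments and
$\beta_{\rm typ}$ in any dimension. Sec.~5 returns to Eq.~(\ref{jan}) and
bounds both of its sides by the critical conductivity. Sec.~6 sums up.

\section{Networks with Random Phases}

\subsection{Samples and Leads}

Nodes sit on the sites of $\mathbb Z^d$. Each nearest-neighbor bond carries
finitely many directed links. The pattern of links is periodic, and every node
has as many incoming as outgoing links. The nodes scatter by independent random
unitary matrices whose distribution is periodic and otherwise arbitrary. Each
link on a bond $b$ multiplies the wave by $z_b=e^{i\theta_b}$. The $\theta_b$
are uniform, and independent of each other and of the nodes.

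With one link per bond this includes the Chalker--Coddington model$^{13}$ of a
quantum Hall system. With pairs of opposite links it includes networks of
orthogonal and symplectic symmetry.$^{14}$ Brackets $\av{\cdot}$ denote the
disorder average, and $\av{\cdot}_z$ the average over the circle $|z|=1$.

A {\em sample} is a finite set of nodes together with some of the bonds between
them. All other links that touch these nodes are ideal leads. The scattering
matrix of a sample is unitary. It continues to a rational function of the $z_b$
which is a contraction for $|z_b|<1$, and whose Taylor series is the sum over
paths.

We need two classical facts.$^{15}$ Let $\varphi(z)$ be rational, with
$|\varphi|\le1$ in the unit disk and $\varphi(0)=0$. Then
\begin{equation}\label{facts}
 \av{\ln|1-\varphi|}_z=0,\qquad
 \av{|1-\varphi|^{-2p}}_z\le\kappa_p:=\frac{\Gamma(1-2p)}{\Gamma(1-p)^2}
 \quad(0<p<\tfrac12).
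\end{equation}
The first is Jensen's formula, since $1-\varphi$ has no zero in the open disk.
The second is Littlewood's subordination theorem, by which the average is
largest for $\varphi(z)=z$.

\subsection{Conductance and Localization Length}

Divide the leads of a sample into two contacts, each with equally many incoming
and outgoing links. Let $r$ be the reflection matrix of the first contact, and
let $T_i$ be the eigenvalues of $1-r^\dagger r$. Besides the conductance
$g=\sum_iT_i$, in units of $e^2/h$, we use
\begin{equation}
 P:=1-|\det r|^2=1-\prod_i(1-T_i),\qquad a:=-\av{\ln P}\in[0,\infty].
\end{equation}
If one electron is sent into each channel, $P$ is the probability that at least
one is transmitted.$^{16}$ Thus $P=1$ exactly when some channel transmits
perfectly. From $1-g\le\prod_i(1-T_i)\le e^{-g}$ we have
\begin{equation}\label{Pg}
 \frac{g}{1+g}\le P\le\min(1,g),\qquad a\ge-\av{\ln g}\ge-\ln\av{g}.
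\end{equation}

A {\em bar} has length $L$ and a periodic cross section of side $M$, both
multiples of the period of the model. We assume that equally many links run in
either direction along it. We write $a(L;M)$ for its value of $a$ and define
\begin{equation}\label{xi}
 \frac{2}{\xi(M)}=-\lim_{L\to\infty}\frac{\av{\ln g}}{L},\qquad
 \Lambda(M)=\frac{\xi(M)}{M},\qquad
 \Lambda_c=\limsup_{M\to\infty}\Lambda(M).
\end{equation}
Here $1/\xi$ is the usual smallest Lyapunov exponent.

\subsection{Local Density of States}

Let $\Omega_R$ consist of the nodes within distance $R$ of the origin and all
bonds between them. The {\em shell} $\Omega_{R'}\setminus\Omega_R$, with
$R'\ge R+1$, has an inner and an outer contact. We denote its values of $P$ and
$a$ by $P(R,R')$ and $a(R,R')$.

Fix a link $o$ near the origin. The local density of states $\rho_R$ is the sum
of $|\psi(o)|^2$ over all scattering states of $\Omega_R$ with unit incoming
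flux. As in Ref.~5, the exponents are read off in this open sample:
\begin{equation}
 \alpha_0-d=\liminf_{R\to\infty}\frac{-\av{\ln\rho_R}}{\ln R},\qquad
 \Delta_q=\liminf_{R\to\infty}\frac{-\ln\av{\rho_R^{\,q}}}{\ln R}.
\end{equation}
In terms of generalized dimensions, $\Delta_q=(q-1)(D(q)-d)$.

Cut the link $o$ and regard its two ends as a contact with one channel. Let $s$
be the return amplitude, including the phase of $o$. The value of $P$ for this
contact is $P_o(R)=1-|s|^2$. In the uncut sample
$\psi(o)=s\,\psi(o)+u_\mu$, where $u_\mu$ is the amplitude to reach $o$ for the
first time from lead $\mu$. Unitarity gives $\sum_\mu|u_\mu|^2=1-|s|^2$, so that
\begin{equation}\label{rho}
 \rho_R=\frac{P_o(R)}{|1-s|^2}={\rm Re}\,\frac{1+s}{1-s}.
\end{equation}
Multiplying all $z_b$ by one phase $z$ does not change their distribution, and
$s(z)$ is a function of the type $\varphi$. Hence
\begin{equation}\label{rhoP}
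 \av{\ln\rho_R}=\av{\ln P_o(R)},\qquad \av{|1-s|^{-2p}}\le\kappa_p,\qquad
 \av{\rho_R}\le1 .
\end{equation}
The last relation is the mean value property combined with Fatou's lemma. It is
an equality in the absence of bound states.

\section{Series Composition of Many Channels}

\subsection{The Composition Law}

Two scatterers with unitary matrices
$S_k=\left(\begin{smallmatrix}r_k&t_k'\\ t_k&r_k'\end{smallmatrix}\right)$,
$k=1,2$, are joined by $N\ge1$ channels in each direction. The outer contacts
may have any number of channels. If a round trip between the scatterers picks
up a factor $z$, the combined reflection matrix is
\begin{equation}
 r_{12}(z)=r_1+z\,t_1'r_2\,(1-z\,r_1'r_2)^{-1}t_1 .
\end{equation}
Let $P_1$, $P_2$ and $P_{12}(z)$ belong to $r_1$, $r_2$ and $r_{12}(z)$. The
following holds for arbitrary fixed $S_1$ and $S_2$.
\begin{itemize}
\item[(I)] The typical value of $P$ is submultiplicative:
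\begin{equation}\label{law}
 \av{\ln P_{12}}_z\le\ln P_1+\ln P_2 .
\end{equation}
\item[(II)] For $0<q<1/3$,
\begin{equation}\label{lawq}
 \av{P_{12}^{\,q}}_z\le C_q\,P_1^{\,q}P_2^{\,q},\qquad
 C_q:=\bigl(\kappa_{q/(1-q)}\bigr)^{1-q}=1+O(q^2).
\end{equation}
\end{itemize}

For the proof we apply one step of the Schur algorithm$^{17}$ to the function
$f(z)=\det r_{12}(z)$.

Let $|z|<1$. An incoming wave $v$ produces a wave $w$ leaving the first
scatterer towards the second, and
$\|r_{12}v\|^2=\|v\|^2-\|w\|^2+\|zr_2w\|^2\le\|v\|^2$. Thus $f$ is rational and
$|f|\le1$ in the disk. Put $c=f(0)=\det r_1$. If $|c|=1$, then $f$ is constant,
$P_{12}=P_1=0$, and there is nothing to prove. Assume $|c|<1$.

We first write $f$ as a ratio of polynomials. The matrix
\[
 X=\begin{pmatrix}r_1&-z\,t_1'r_2\\ t_1&1-z\,r_1'r_2\end{pmatrix}
\quad\mbox{satisfies}\quad
 S_1^\dagger X=\begin{pmatrix}1&t_1^\dagger\\
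 0&r_1'^{\dagger}-z\,r_2\end{pmatrix},
\]
and $r_{12}$ is the Schur complement of the lower right block of $X$. Taking
determinants gives
\begin{equation}\label{ratio}
 f=\frac{F}{G},\qquad F=\det S_1\,\det(r_1'^{\dagger}-z\,r_2),\qquad
 G=\det(1-z\,r_1'r_2).
\end{equation}
At $z=0$ this shows that $c=\det S_1\,\overline{\det r_1'}$. The polynomial
$F-cG$ has degree at most $N$, and its coefficient of $z^N$ is
\[
 (-1)^N\det r_2\,(\det S_1-c\det r_1')
 =(-1)^N\det r_2\,\det S_1\,(1-|c|^2).
\]
The geometric mean of a polynomial on the unit circle is at least the modulus
of its top coefficient. Therefore
\begin{equation}\label{top}
 \av{\ln|F-cG|}_z\ge\ln|\det r_2|+\ln(1-|c|^2).
\end{equation}

Now define
\begin{equation}
 h=\frac{f-c}{1-\bar cf}=\frac{F-cG}{G\,(1-\bar cf)} ,
\end{equation}
so that $|h|\le1$ and $h(0)=0$. Neither $G$ nor $1-\bar cf$ vanishes in the open
disk. By Jensen's formula their logarithmic averages are $0$ and
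$\ln(1-|c|^2)$. Together with Eq.~(\ref{top}) this gives
$\av{\ln|h|}_z\ge\ln|\det r_2|$. The arithmetic mean of $|h|^2$ is at least its
geometric mean, and so
\begin{equation}\label{key}
 \av{1-|h|^2}_z\le1-|\det r_2|^2=P_2 .
\end{equation}

Solving for $f$ we find
\begin{equation}\label{fact}
 P_{12}=1-|f|^2=P_1\,\frac{1-|h|^2}{|1+\bar ch|^2}.
\end{equation}
Take the logarithm and average. The denominator drops out by
Eq.~(\ref{facts}) with $\varphi=-\bar ch$. Concavity of the logarithm and
Eq.~(\ref{key}) bound the contribution of $1-|h|^2$ by $\ln P_2$. This proves
(I). For (II), H\"older's inequality applied to Eq.~(\ref{fact}) gives
\[
 \av{P_{12}^{\,q}}_z\le P_1^{\,q}\,\av{1-|h|^2}_z^{\,q}\,
 \av{|1+\bar ch|^{-2q/(1-q)}}_z^{1-q},
\]
and Eqs.~(\ref{facts},\ref{key}) complete the proof.

\subsection{Cases of Equality}

For $N=1$ the function $h$ is a multiple of $z$ with $|h|=|r_2|$ on the circle.
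Eq.~(\ref{law}) is then an equality, and it is the law of Ref.~9.

Equality also occurs for every $N$ and all values of $P_1$ and $P_2$. Let $r_1'$
be a multiple of the identity, and $r_2$ a multiple of the cyclic shift of the
$N$ channels. Then $F$ and $G$ are linear in $z^N$, and $f$ is the one-channel
expression in the variable $z^N$. Thus (I) cannot be improved for any $N$.

The example also explains the choice of $P$. If all $T_i$ of both scatterers
equal a small number $T$, the typical transmission of the pair is about
$N^2T^2$. The largest transmission eigenvalue therefore obeys no such law.

\subsection{Application to Networks}

Suppose a set of bonds divides a sample into two parts, each containing one
contact. Since every node is balanced, equally many links cross these bonds in
either direction. Shift the phases of all these bonds by $\phi$. The disorder
distribution and the values $P_1$, $P_2$ are unchanged, while a round trip
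gains the factor $z=e^{2i\phi}$. We may thus average over $z$ first. The two
parts are independent, so (I) and (II) give
\begin{equation}\label{net}
 a_{12}\ge a_1+a_2,\qquad
 \av{P_{12}^{\,q}}\le C_q\av{P_1^{\,q}}\av{P_2^{\,q}} .
\end{equation}

\section{Bounds for Typical Exponents}

\subsection{Bars}

\begin{itemize}
\item[(III)] In every dimension and for every width,
\begin{equation}\label{bar}
 \frac{1}{\Lambda(M)}=\sup_L\frac{M}{2L}\,a(L;M).
\end{equation}
In particular, any bar whose typical conductance
$g_{\rm typ}=\exp\av{\ln g}$ is below one gives
$\Lambda(M)\le2L/(M\ln(1/g_{\rm typ}))$.
\end{itemize}
By Eq.~(\ref{net}), $a(L;M)$ is superadditive in $L$. Hence $a(L;M)/L$ converges
to its supremum. At fixed $M$ the conductance is bounded by the number of
channels, so $\ln g-\ln P$ is bounded by Eq.~(\ref{Pg}). The limit in
Eq.~(\ref{xi}) therefore exists and equals this supremum. The last statement
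follows from Eq.~(\ref{Pg}).

Thus $\Lambda_c$ is finite whenever $a$ stays away from zero for large cubes.
No smallness of the conductance is required.

\subsection{The Exponent $\alpha_0$}

\begin{itemize}
\item[(IV)] In every dimension and for every $K>1$,
\begin{equation}\label{alpha}
 \alpha_0-d\ \ge\ \frac{1}{\ln K}\,\liminf_{R\to\infty}a(R,KR).
\end{equation}
\end{itemize}
Choose radii $R_0<\dots<R_n\le R-1$ that are at least one unit apart, with $o$
inside $\Omega_{R_0}$. The sample $\Omega_R$, with its contact at $o$, is a
series composition of $\Omega_{R_0}$ and the shells between these radii. By
Eqs.~(\ref{rhoP},\ref{net}) and $a\ge0$,
\begin{equation}\label{sum}
 -\av{\ln\rho_R}\ge\sum_{k=1}^n a(R_{k-1},R_k).
\end{equation}
With $R_k=K^kR_0$ there are $n=\ln R/\ln K+O(1)$ terms, and
Eq.~(\ref{alpha}) follows.

So far nothing has been assumed about criticality. The absence of length scales
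at a critical point can be expressed as follows.
\begin{itemize}
\item[(S)] For each $K>1$, $P(R,KR)$ converges in distribution to a random
variable $P_K$ as $R\to\infty$.
\end{itemize}
Define
\begin{equation}\label{x}
 x=\sup_{K>1}\frac{-\av{\ln P_K}}{\ln K}.
\end{equation}
For each $Y>0$ the function $\min(Y,-\ln P)$ is bounded and continuous. Letting
$R\to\infty$ and then $Y\to\infty$ shows that
$\liminf_Ra(R,KR)\ge-\av{\ln P_K}$. Consequently (S) implies
\begin{equation}\label{alphax}
 \alpha_0-d\ge x .
\end{equation}
The number $x$ vanishes only if $P_K=1$ almost surely for all $K$. Hence
{\em $\alpha_0>d$ unless shells of every thickness have a perfectly transmitting
channel in the scaling limit}. A metal, whose conductance diverges, falls under
this exception. No rate of convergence enters the argument, so logarithmically
slow corrections to scaling$^{8}$ do no harm.

\subsection{Moments}

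\begin{itemize}
\item[(V)] If (S) holds and $x>0$, then $\Delta_q>0$ for all $0<q<1$.
\end{itemize}
Choose $K$ with $\av{1-P_K}>0$. Since $P^p\le1-p(1-P)$ for $0<p<1$ and
$C_p=1+O(p^2)$, there is a $p<1/3$ with $C_p\av{P_K^{\,p}}<1$. Iterating the
second relation in Eq.~(\ref{net}) over the radii $K^kR_0$ shows that
$\av{P_o(R)^p}$ decays at least like a power of $R$. By
Eqs.~(\ref{rho},\ref{rhoP}) and the Schwarz inequality,
\[
 \av{\rho_R^{\,p/2}}^2\le\kappa_p\av{P_o(R)^p},
\]
so $\Delta_{p/2}>0$. H\"older's inequality and $\av{\rho_R}\le1$ extend this to
all $0<q<1$.

In the absence of bound states $\Delta_0=\Delta_1=0$. Then $\Delta_q$ cannot be
linear in $q$, and single-fractal scaling is excluded.

\subsection{The Order Parameter}

Let the distribution of the nodes depend on a parameter $\tau$, with a relative
entropy of at most ${\rm const}\cdot\tau^2$ per node with respect to $\tau=0$.
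This is the kind of tuning for which Chayes et al.$^{18}$ obtained
$\nu\ge2/d$. Put $\rho_{\rm typ}(\tau)=\limsup_R\exp\av{\ln\rho_R}$.
\begin{itemize}
\item[(VI)] If (S) holds at $\tau=0$, then
\begin{equation}\label{beta}
 \beta_{\rm typ}:=\liminf_{\tau\to0}
 \frac{\ln\rho_{\rm typ}(\tau)}{\ln|\tau|}\ \ge\ \frac{2x}{d}.
\end{equation}
\end{itemize}
We follow the comparison argument of Ref.~18. By Pinsker's inequality, the
distributions of the shell $(R,KR)$ at $\tau$ and at $0$ differ by
$O(|\tau|R^{d/2})$ in total variation. Fix $Y$ and $\eta>0$. For all
$R\le|\tau|^{-2/d+\eta}$ the two averages of $\min(Y,-\ln P)$ then agree up to
an error that vanishes uniformly as $\tau\to0$. Keeping only these shells in
Eq.~(\ref{sum}) gives
\[
 \beta_{\rm typ}\ge\Bigl(\frac2d-\eta\Bigr)
 \frac{\av{\min(Y,-\ln P_K)}}{\ln K}.
\]
Let $\eta\to0$ and $Y\to\infty$, and take the supremum over $K$.

For $x>0$ the typical density of states thus vanishes at the transition at
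least like a power of $|\tau|$, as was proposed in Ref.~4.

\section{Plane and Cylinder in 2-d}

\subsection{One Half of the Conformal Relation}

The logarithm maps an annulus with ratio of radii $K$ onto a cylinder of aspect
ratio $\ell=L/M=\ln K/2\pi$. We assume conformal invariance for one macroscopic
observable only.
\begin{itemize}
\item[(C)] As $M\to\infty$ with $L/M\to\ln K/2\pi$, the value of $P$ for the
cylinder converges in distribution to the $P_K$ of (S).
\end{itemize}
No primary fields or fusion rules are involved. The result is as follows.
\begin{itemize}
\item[(VII)] Under (S) and (C), both sides of Eq.~(\ref{jan}) are at least $x$.
If the averages $a(\ell M;M)$ also converge to $-\av{\ln P_K}$, then the limit
\[
 \frac1{\Lambda^*}=\lim_{\ell\to\infty}\lim_{M\to\infty}
 \frac{a(\ell M;M)}{2\ell}
\]
exists, and
\begin{equation}\label{half}
 \alpha_0-2\ \ge\ \frac{1}{\pi\Lambda^*},\qquad \Lambda_c\le\Lambda^* .
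\end{equation}
\end{itemize}
The bound on $\alpha_0$ is Eq.~(\ref{alphax}). The same truncation argument,
applied to Eq.~(\ref{bar}), gives
$1/\Lambda_c\ge-\pi\av{\ln P_K}/\ln K$ for each $K$. If the averages converge,
$-\av{\ln P_K}$ is nonnegative and superadditive in $\ln K$ by
Eq.~(\ref{net}). The supremum in Eq.~(\ref{x}) is then the limit $K\to\infty$,
so $1/\Lambda^*=\pi x$.

By Eq.~(\ref{Pg}), $\Lambda^*$ is the amplitude of the typical conductance in
the scaling limit, provided $\av{g}$ stays bounded. Eq.~(\ref{jan}) holds if
both inequalities in Eq.~(\ref{half}) are equalities. The first equality cannot
follow from (S) and (C) alone. Adding a decoupled, strongly localized layer
leaves $P_K$ unchanged, but gives $\alpha_0=\infty$ on the links of that layer.

\subsection{A Bound from the Conductivity}

We now drop (S) and (C), and assume only Ohm's law for the mean conductance of
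simply connected samples.

Describe the annulus or cylinder by conformal coordinates in which it has
circumference $1$ and length $\ell$. Call its two contacts the near and the far
end. A {\em slit} is a line of constant angle that misses the nodes. The bonds
crossing it are replaced by leads. Cutting along one or two slits produces
rectangles of width $w\le1$ with leads on all four sides.

Let $e_w(u)$ be the normal derivative, at position $u$ on the near side, of the
harmonic function which is $0$ on that side and $1$ on the other three.
Separation of variables gives
\begin{equation}\label{e}
 e_w(u)=\frac{2}{w\sin(\pi u/w)}+\frac4w\sum_{k\ {\rm odd}}
 \sin\frac{k\pi u}{w}\Bigl(\coth\frac{k\pi\ell}{w}-1\Bigr),
\end{equation}
where $k$ runs over $1,3,5,\dots$.
\begin{itemize}
\item[(O)] Let $I$ be a closed interval in the interior of the near side of such
a rectangle, and feed unit flux into each of its leads. In the scaling limit,
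the mean flux into the other three sides tends to $\sigma\int_Ie_w(u)\,du$,
with one constant $\sigma$.
\end{itemize}
This is the form that conformal invariance prescribes for mean conductances
between absorbing boundaries.$^{19}$ A very wide rectangle has conductance
$\sigma$ times width over length, so $\sigma$ is the critical conductivity.
Assumption (O) makes no statement about waves that encircle the annulus, and it
involves no exponential decay. It nevertheless has the following consequence.
\begin{itemize}
\item[(VIII)] Under (O), the uncut annulus and cylinder obey
\begin{equation}\label{U}
 \limsup\av{g}\le\sigma\,U(\ell),\qquad
 U(\ell)=\frac4\pi+8\ell\sum_{k\ {\rm odd}}\frac1{\sinh^2(k\pi\ell)},
\end{equation}
in the scaling limit. Moreover,
\begin{equation}\label{sig}
 \min\Bigl(\alpha_0-2,\ \frac1{\pi\Lambda_c}\Bigr)\ \ge\
 \sup_{\ell>0}\frac{-\ln\bigl(\sigma U(\ell)\bigr)}{2\pi\ell}.
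\end{equation}
The right side is positive for $\sigma<\pi/4$.
\end{itemize}

Eq.~(\ref{sig}) follows from Eq.~(\ref{U}) by
Eqs.~(\ref{Pg},\ref{bar},\ref{alpha}). Its positivity follows from
$U(\ell)\to4/\pi$ as $\ell\to\infty$.

To prove Eq.~(\ref{U}) we use the expansion of mean conductances into positive
weights due to Bettelheim, Gruzberg and Ludwig.$^{19}$ An element of the
scattering matrix has the Taylor series $\sum_nA_n\prod_bz_b^{n_b}$, where $A_n$
sums the paths that traverse each bond $b$ exactly $n_b$ times. By Parseval's
identity its mean square is $\sum_n\av{|A_n|^2}$. Cutting a bond amounts to
setting $z_b=0$. This removes the terms with $n_b>0$ and leaves the other terms
unchanged.

Let $I$ be an arc of length $\delta$ on the near end. Place $J$ slits at angular
distances $\epsilon=v_1<\dots<v_J=1-\epsilon$ from its midpoint, with
$\delta<\epsilon$. Put $\chi_j(n)=1$ if $n$ uses no bond of slit $j$, and
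$\chi_j(n)=0$ otherwise. The angles visited by a path that starts in $I$ form a
connected set. The slits which it avoids therefore have consecutive labels, and
\[
 \sum_{j=1}^J\chi_j-\sum_{j=1}^{J-1}\chi_j\chi_{j+1}\le1
\]
whenever $A_n\ne0$. Multiply by $\av{|A_n|^2}$, and sum over $n$, over the
incoming leads in $I$, and over the outgoing leads of the near end. This gives
\[
 \sum_{j=1}^J{\cal R}_j-\sum_{j=1}^{J-1}{\cal R}_{j,j+1}\le{\cal R}.
\]
Here ${\cal R}$ is the mean flux returning from $I$ to the near end, and
subscripts name the slits that are cut. By unitarity, in each of these samples
the returning flux and the escaping flux $E$ add up to the number of incoming
leads in $I$. That number cancels, and we obtain
\begin{equation}\label{incl}
 E\le\sum_{j=1}^JE_j-\sum_{j=1}^{J-1}E_{j,j+1}.
\end{equation}
The left side is the contribution of $I$ to $\av{g}$. Each term on the right is
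covered by (O). The rectangle of $E_j$ has width $1$, and that of $E_{j,j+1}$
has width $1-(v_{j+1}-v_j)$. In both, the midpoint of $I$ is at distance $v_j$
from one side.

Divide the near end into $1/\delta$ such arcs and add Eq.~(\ref{incl}) over
them. Take the scaling limit and then $\delta\to0$. The result is
\[
 \frac1\sigma\limsup\av{g}\le e_1(1-\epsilon)+\sum_{j=1}^{J-1}
 \bigl[e_1(v_j)-e_{1-(v_{j+1}-v_j)}(v_j)\bigr].
\]
As the spacing of the slits tends to zero, the right side tends to
\[
 e_1(1-\epsilon)+\int_\epsilon^{1-\epsilon}\partial_we_w(v)\big|_{w=1}\,dv
 =\frac{d}{dw}\int_\epsilon^{w-\epsilon}e_w(v)\,dv\,\Big|_{w=1}.
\]
By Eq.~(\ref{e}) the last integral equals
\[
 \frac4\pi\ln\cot\frac{\pi\epsilon}{2w}+\sum_{k\ {\rm odd}}\frac{8}{k\pi}
 \cos\frac{k\pi\epsilon}{w}\Bigl(\coth\frac{k\pi\ell}{w}-1\Bigr).
\]
Its derivative at $w=1$ tends to $U(\ell)$ as $\epsilon\to0$. This proves
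Eq.~(\ref{U}). As a check, $U(\ell)\simeq1/\ell$ for small $\ell$, which is the
Ohmic value for a short cylinder.

\subsection{Application to Quantum Hall Systems}

We give two examples, both of which use published values as input.

\noindent 1. Since $U(1)<4/3$, Eq.~(\ref{sig}) implies
\begin{equation}
 \min\Bigl(\alpha_0-2,\ \frac1{\pi\Lambda_c}\Bigr)\ge
 \frac1{2\pi}\ln\frac{3}{4\sigma}.
\end{equation}
The critical conductivity has been computed$^{20}$ to be about $0.6$, and the
conformal field theory used in Ref.~8 has $\sigma=2/\pi$. For any
$\sigma\le2/\pi$, assumption (O) gives $\alpha_0>2.026$ and $\Lambda_c<12.3$.

\noindent 2. For square samples of the Chalker--Coddington model with periodic
transverse boundary conditions, $\av{g}=0.58\pm0.03$ has been reported.$^{21}$
If $\av{g}\le0.61$ for large $M$, then (III) gives $\Lambda_c<4.1$ with no
further assumption. With (S) and (C) we also get $\alpha_0>2.07$.

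The simulated value$^{2}$ is $\alpha_0\approx2.26$, which corresponds to
$\Lambda_c\approx1.2$. The bounds are well away from these values, because they
use only a mean conductance. With the distribution of $P$ for long samples,
Eq.~(\ref{bar}) becomes exact.

\section{Conclusions}

For scatterers joined through one random phase, the average of
$\ln(1-|\det r|^2)$ is subadditive for any number of channels
(Eq.~(\ref{law})). The inequality is sharp and contains the one-channel law of
Ref.~9. For networks with random phases in any dimension it gives a variational
formula for the localization length of a bar (Eq.~(\ref{bar})) and a lower
bound on $\alpha_0-d$ (Eq.~(\ref{alpha})). These three results need no scaling
assumption.

At a scale invariant point without a perfectly transmitting channel, it follows
that $\alpha_0>d$, that the moments scale anomalously, and that the typical
density of states vanishes continuously (Sec.~4). In 2-d, conformal invariance
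of the conductance gives one half of Janssen's relation for the lattice
quantities (Eq.~(\ref{half})). Ohm's law with $\sigma<\pi/4$ is enough to make
both sides of that relation strictly positive (Eq.~(\ref{sig})).

Several things are not proved here. We have not established the equality in
Eq.~(\ref{jan}). It requires lower bounds on the transmission of long samples,
and some condition that excludes decoupled layers. Properties (S), (C) and (O)
are assumptions about the critical point, and we have not derived them for the
Chalker--Coddington model. Finally, the proofs use uniformly distributed bond
phases, so they carry over to Hamiltonian models only through universality.

\section*{References}
\begin{enumerate}\small\setlength{\itemsep}{0pt}
\item P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\item F. Evers and A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\item A. MacKinnon and B. Kramer, Phys. Rev. Lett. {\bf 47}, 1546 (1981);
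J.-L. Pichard and G. Sarma, J. Phys. C {\bf 14}, L127 (1981).
\item M. Janssen, Int. J. Mod. Phys. B {\bf 8}, 943 (1994).
\item H. Obuse, A. R. Subramaniam, A. Furusaki, I. A. Gruzberg and
A. W. W. Ludwig, Phys. Rev. B {\bf 82}, 035309 (2010).
\item S. S. Babkin, J. F. Karcher, I. S. Burmistrov and A. D. Mirlin,
arXiv:2306.09455, and references therein.
\item J. Padayasi and I. Gruzberg, Phys. Rev. Lett. {\bf 131}, 266401 (2023).
\item S. Mu, A. A. Saberi and M. R. Zirnbauer, arXiv:2606.21679.
\item P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher,
Phys. Rev. B {\bf 22}, 3519 (1980).
\item P. W. Anderson, Phys. Rev. B {\bf 23}, 4828 (1981);
C. W. J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\item J. Asch, O. Bourget and A. Joye, Ann. Henri Poincar\'e {\bf 11}, 1341
(2010); H. Boumaza and L. Marin, arXiv:1303.3116.
\item M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz,
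Invent. Math. {\bf 163}, 343 (2006).
\item J. T. Chalker and P. D. Coddington, J. Phys. C {\bf 21}, 2665 (1988).
\item B. Kramer, T. Ohtsuki and S. Kettemann, Phys. Rep. {\bf 417}, 211 (2005).
\item P. L. Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New York,
1970).
\item L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\item B. Simon, {\it Orthogonal Polynomials on the Unit Circle}, Part 1
(American Mathematical Society, Providence, 2005).
\item J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer,
Phys. Rev. Lett. {\bf 57}, 2999 (1986).
\item E. Bettelheim, I. A. Gruzberg and A. W. W. Ludwig,
Phys. Rev. B {\bf 86}, 165324 (2012).
\item L. Schweitzer and P. Marko\v{s}, Phys. Rev. Lett. {\bf 95}, 256805 (2005).
\item Z. Wang, B. Jovanovi\'c and D.-H. Lee, Phys. Rev. Lett. {\bf 77}, 4426
(1996).
\end{enumerate}

\end{document}
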